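\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\fp}{f.p.}
\DeclareMathOperator{\re}{Re}

\title{Local counting algorithms applied to Poisson sprinklings:\\ the Benincasa--Dowker conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benincasa--Dowker action of a Poisson process in a spacetime is a weighted sum of configuration counts. Its mean has been conjectured to converge, for every globally hyperbolic spacetime of finite volume, to the Einstein--Hilbert action plus an integral over the joint of the boundary. We prove this in all dimensions for compact regions without null cut points, under a transversality condition that admits spacelike and null boundaries. We then show that the conjecture is false in general. In a smooth four-dimensional spacetime in which light rays focus, the mean action tends to $-\infty$ like the power $3/14$ of the intensity.
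\end{abstract}

\section{Introduction}

Let $M$ be a region of a $d$-dimensional spacetime. A sprinkling of $M$ is a Poisson process of intensity $a^{-d}$ in $M$ of which only the causal order is recorded. One may regard it as a digital image of $M$ with resolution $a$.

Causal set theory asks which geometric quantities can be recovered from such an image. The Einstein--Hilbert action is of central interest, since it governs the dynamics. Let $N$ be the number of points and $N_k$ the number of related pairs with exactly $k$ points between them. Building on \cite{sorkin}, Benincasa and Dowker \cite{BD} proposed for $d=4$ the action
\begin{equation}\label{BD4}
S_a=\tfrac{4}{\sqrt6}\,a^2\,(N-N_0+9N_1-16N_2+8N_3).
\end{equation}
Weights for all dimensions were found in \cite{DG,glaser}. The \emph{Benincasa--Dowker conjecture}, see \cite{dowker}, asserts that for every globally hyperbolic $M$ of finite volume
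\begin{equation}\label{conj}
\lim_{a\to0}\E S_a=\frac12\int_MR+\int_\J\coth\theta .
\end{equation}
Here $R$ is the scalar curvature and $\J$ is the joint, where the past and future boundaries meet at the hyperbolic angle $\theta$. The original conjecture has the volume of $\J$ as its last term. The factor $\coth\theta$, which equals $1$ if one of the boundaries is null, was proposed in \cite{DLL}.

The conjecture has been verified for flat causal diamonds \cite{BDJS} and other flat examples \cite{DLL}, and to first order in the curvature for small diamonds and some further regions \cite{dowker,MW}. The related discrete wave operator was treated for $d=4$ in \cite{BBD}, under assumptions on the light cone that rule out caustics. We know of no proof of \eqref{conj} for a general class of curved spacetimes and of no counterexample to it.

Our approach resembles the one that H\"orrmann and Svane \cite{HS} used for configuration counts in digital images of Boolean models. They reduce the mean of a weighted count to Poisson void probabilities, expand the volumes that occur in these, and obtain linear equations that the weights must satisfy. Their second order expansion of hit-and-miss volumes, see also \cite{KR,svane}, has a Lorentzian counterpart which produces the joint term. This gives the first main result.

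\begin{thm*}
Let $d\ge2$ and let $M$ be a region satisfying Conditions \ref{cond1} and \ref{cond2}. Then \eqref{conj} holds, with an error $O(a^{1-\eps})$ for every $\eps>0$.
\end{thm*}

A point made in \cite{HS} is that overlapping grains create terms which are absent for a single smooth set, so that weights designed for smooth sets become biased. The same happens here. Two almost lightlike separated points span a thin tube around a light ray. At a caustic two such tubes merge, and this creates a term which the weights in \eqref{BD4} do not cancel.

\begin{thm*}
There is a smooth, globally hyperbolic, four-dimensional spacetime with $R=0$ and a compact region $M$ in it, bounded by two smooth spacelike hypersurfaces that meet transversally, such that
\[
\E S_a=-Ca^{-6/7}+O(a^{-1/3})\qquad\text{with } C>0 .
\]
\end{thm*}

Thus the conjecture fails in four dimensions, with either form of the joint term.

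Section \ref{prelim} fixes the notation and recalls the known results that we use. The volumes behind the hit-and-miss probabilities are expanded in Section \ref{hitmiss}. In Section \ref{action} we define the action and prove the first theorem. Section \ref{lens} contains the counterexample. It depends on the sign of one constant, which is determined in the appendix.

\section{Preliminaries}\label{prelim}

Throughout, $(\M,g)$ is a smooth, globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Round spheres have positive curvature, and $\Box=\operatorname{div}\nabla$. We write $x\le y$ if $y\in J^+(x)$. The interval $[x,y]=J^+(x)\cap J^-(y)$ has volume $V(x,y)$.

We use the following standard facts \cite{BEE}. Intervals are compact and the relation $\le$ is closed. Related points are joined by a maximal causal geodesic, and such geodesics have a convergent subsequence when their endpoints converge. A null geodesic that extends beyond a pair of conjugate points contains two timelike related points.

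A \emph{region} is a compact set $M=F^+\cap F^-$, where $F^\pm$ are closed and $J^\pm(F^\pm)=F^\pm$. Its interior is a globally hyperbolic spacetime of finite volume. For $x\le y$,
\begin{equation}\label{convex}
x,y\in M\iff x\in F^+,\ y\in F^-\iff[x,y]\subseteq M .
\end{equation}
The boundaries $\partial F^\pm$ are Lipschitz hypersurfaces, and $\J=\partial F^+\cap\partial F^-$. Where they are smooth and transversal, we write $F^\pm=\{\pm f_\pm\ge0\}$ with $df_+\wedge df_-\neq0$. Then
\begin{equation}\label{coth}
\coth\theta=\frac{-g(df_+,df_-)}{\sqrt{g(df_+,df_-)^2-g(df_+,df_+)\,g(df_-,df_-)}} .
\end{equation}

We call $(x,y)$ a \emph{null pair} if $x\le y$, $x\ne y$ and no timelike curve joins $x$ to $y$. It is \emph{regular} if there is just one null geodesic from $x$ to $y$ and its endpoints are not conjugate. Otherwise $y$ is a null cut point of $x$.

Put $T(\xi)=-g(\xi,\xi)$ and $T(x,y)=T(\exp_x^{-1}y)$, where the local inverse will be clear from the context. In Minkowski space $V=c_dT^{d/2}$ on related pairs, where $c_d=\kappa_{d-1}/(d\,2^{d-1})$ and $\kappa_{d-1}$ is the volume of the unit ball in $\R^{d-1}$. In general we define $\sigma\geq0$ by $V=c_d\,\sigma^{d/2}$. For a fixed future timelike direction and $\xi\to0$, the small diamond formula \cite{myrheim,GS} reads
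\begin{equation}\label{myrheim}
\frac{\sigma(x,\exp_x\xi)}{T(\xi)}=1+\frac{\Ric(\xi,\xi)}{12(d+1)}-\frac{R\,T(\xi)}{12(d+1)(d+2)}+O(|\xi|^3).
\end{equation}

We also need the Riesz distributions, see \cite[Section 1.2]{BGP}. For a test function $\Phi$ on Minkowski space and $\re z<1$,
\begin{equation}\label{riesz}
\int_{J^+(0)}T(\xi)^{-z}\Phi(\xi)\,d\xi=2^{d-2z-1}\pi^{d/2-1}\,\Gamma(\tfrac d2-z)\,\Gamma(1-z)\,\mathcal R_z(\Phi),
\end{equation}
where $\mathcal R_z$ is entire in $z$, $\mathcal R_{d/2}(\Phi)=\Phi(0)$ and $\mathcal R_{d/2+1}(\Phi)=-\Box\Phi(0)$.

\section{Hit-and-miss probabilities for Poisson sprinklings}\label{hitmiss}

Two points $x\le y$ contribute to $N_k$ if both hit $M$ and all but $k$ of the other points miss $[x,y]$. By \eqref{convex} and the Mecke formula,
\begin{equation}\label{mecke}
\E N_k=a^{-2d}\iint_{x\le y}\one_{F^+}(x)\one_{F^-}(y)\,\frac{(a^{-d}V)^k}{k!}\,e^{-a^{-d}V}\,dx\,dy .
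\end{equation}
For small $a$, only pairs with small $V$ matter. These lie near the diagonal or near a null pair. We shall refer to the following two conditions.

\begin{cond}\label{cond1}
Near $\J$, the hypersurfaces $\partial F^\pm$ are smooth and transversal. If a null geodesic joins a null pair in $\partial F^+\times\partial F^-$, then at one of its endpoints at least, the corresponding hypersurface is smooth and transversal to the geodesic.
\end{cond}

\begin{cond}\label{cond2}
All null pairs in $M\times M$ are regular.
\end{cond}

Condition \ref{cond1} holds for smooth spacelike boundaries that meet transversally or not at all, and for causal diamonds in a convex normal neighbourhood. Condition \ref{cond2} is conformally invariant. It holds for all regions of a spatially flat Friedmann universe with sections $\R^{d-1}$, and for all sufficiently small regions of any spacetime.

\begin{lem}\label{nulllem}
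Let $(x_0,y_0)$ be a regular null pair. Then all null pairs close to it are regular, and near it $\sigma=A\,T_+$ with $A$ smooth and positive. If the metric depends smoothly on parameters, then so does $A$.
\end{lem}

\begin{proof}
Let $\gamma$ be the null geodesic from $x_0$ to $y_0$. Since $[x_0,y_0]=\gamma$, the interval $[x,y]$ lies in a prescribed neighbourhood of $\gamma$ when $(x,y)$ is close to $(x_0,y_0)$. No two points of $\gamma$ are conjugate, so $\exp_x^{-1}p$ is smooth for $p$ near $\gamma$. By the compactness of maximal geodesics, $x\le p$ holds exactly when this vector is future causal, and similarly for $p\le y$. This also proves the first claim.

Write $1=\chi_1+\chi_2$ near $\gamma$, where $\chi_1$ vanishes near $y_0$ and $\chi_2$ near $x_0$. By time symmetry, it suffices to show that $\int_{[x,y]}\chi_1$ is a smooth positive multiple of $T_+^{d/2}$.

Choose coordinates $y=(y',s)$ near $y_0$ with $\partial_s$ future timelike, and let $s(p,y')$ solve $T(p,(y',s))=0$. Put
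\[
u(p)=s(p,y')-s(x,y'),\qquad u_0=s-s(x,y').
\]
Then $u_0$ is a smooth positive multiple of $T(x,y)$, and $p\le y$ means $u(p)\le u_0$. The level sets of $u$ are past light cones. The set $\{u=0\}$ is the cone of $y^*=(y',s(x,y'))$, and it contains a null geodesic $\gamma^*$ with $\gamma^*(0)=x$ and $\gamma^*(1)=y^*$. Take coordinates $(u,v,w)\in\R\times\R\times\R^{d-2}$, smooth in $(x,y')$, with $\gamma^*(v)=(0,v,0)$. By the Gauss lemma, $dT(x,\cdot)=cv\,du$ along $\gamma^*$ with $c>0$.

We claim that the Hessian of $T(x,\cdot)$ in $w$ is negative definite along $\gamma^*$. This is clear near $v=0$. For $0<v<1$, the function $T(x,\cdot)/v+T(\cdot,y^*)/(1-v)$ is minus the energy of a broken geodesic. It has a critical point at $\gamma^*(v)$, which is nondegenerate because $x$ and $y^*$ are not conjugate. Its Hessian $H$ satisfies $H(\dot\gamma^*,\cdot)=-\frac{2}{v(1-v)}g(\dot\gamma^*,\cdot)$, so $H$ is also nondegenerate on $(\dot\gamma^*)^\perp/\dot\gamma^*$. The second summand vanishes on $\{u=0\}$, and the claim follows by continuity in $v$.

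By the Morse lemma with parameters, we may change $w$ so that $T(x,\cdot)=m(u,v)-|w|^2$. Here $m(0,v)=0$ and $\partial_um(0,v)=cv$, so $m/u$ can replace $v$ as a coordinate. Then $T(x,\cdot)=uv-|w|^2$. For $u_0>0$ we obtain
\[
\int_{[x,y]}\chi_1=u_0^{d/2}\int_0^1\!\int_0^\infty\!\int_{|w|\le1}(tv)^{d/2-1}\,\psi\big(u_0t,v,\sqrt{u_0tv}\,w\big)\,dw\,dv\,dt,
\]
where $\psi\ge0$ is smooth with compact support. The inner integral is even in the square root. By Whitney's theorem on even functions, the triple integral is smooth up to $u_0=0$, and it is positive. Every step is smooth in additional parameters.
\end{proof}

Near the diagonal we use a local orthonormal frame and write future causal vectors as $\xi=r(1,\omega)$ with $|\omega|\le1$.

\begin{lem}\label{diaglem}
For $y=\exp_x\xi$ and small $r$,
\[
\sigma(x,y)^{-z}\,dy=T(\xi)^{-z}\big(1+Q_{x,z}(\xi)+r^3B(x,r,\omega,z)\big)\,d\xi .
\]
Here $B$ is entire in $z$ and smooth up to $r=0$ and $|\omega|=1$, and $Q_{x,z}$ is a quadratic form with $\Box_\xi Q_{x,d/2+1}=-R(x)/2$. The same holds with the time direction reversed.
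\end{lem}

\begin{proof}
Rescale the normal coordinates at $x$ by $r$. This gives metrics that are smooth in $(x,r)$ and equal to the Minkowski metric at $r=0$. The pair becomes $(0,(1,\omega))$. The quotient $\sigma/T$ is smooth for $|\omega|<1$, because the two light cones meet transversally. It is smooth up to $|\omega|=1$ by Lemma \ref{nulllem}. Its Taylor coefficients in $r$ are given by \eqref{myrheim}. Since $dy=(1-\frac16\Ric(\xi,\xi)+\cdots)\,d\xi$, we find
\[
Q_{x,z}=\frac{zR\,T(\xi)}{12(d+1)(d+2)}-\Big(\frac{z}{12(d+1)}+\frac16\Big)\Ric(\xi,\xi).
\]
Now use $\Box T=-2d$ and $\Box\Ric(\xi,\xi)=2R$.
\end{proof}

Next we expand the volume of the positions at which a small two-point configuration hits $M$. Under Condition \ref{cond1}, there is a finite partition of unity $(\phi_j)$ near $M$ such that each $\phi_j$ has a small support which lies
\begin{itemize}
\item[(a)] in the interior of $F^-$, or
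\item[(b)] in the interior of $F^+$, or
\item[(c)] in a chart in which $f_+$ and $f_-$ are coordinates.
\end{itemize}
For small $\xi\in\R^d$, put
\[
H_j(\xi)=\int_{F^+}\phi_j(x)\,\one_{F^-}(\exp_x\xi)\,dx
\]
in cases (a) and (c), and $H_j(\xi)=\int_{F^-}\phi_j(\exp_y(-\xi))\,dy$ in case (b).

\begin{prop}\label{hitprop}
The functions $H_j$ are smooth near $0$, also when a smooth factor is inserted in the integrand. Moreover,
\[
\sum_jH_j(0)=\vol M,\qquad\sum_j\Box H_j(0)=-\int_\J\coth\theta .
\]
\end{prop}

\begin{proof}
Smoothness is clear in cases (a) and (b). In case (c), use $f_+(x)$ and $f_-(\exp_x\xi)$ as two of the integration variables. Then $\xi$ appears only in a smooth density. We claim that in all cases
\begin{equation}\label{boxH}
\Box H_j(0)=-\int_\J\phi_j\coth\theta-\int_{F^+}g(\nabla\phi_j,\nabla\one_{F^-}),
\end{equation}
where $\nabla\one_{F^-}$ is a vector measure on $\partial F^-$. In case (a) all terms vanish. In case (b) the left side is $\int_{F^-}\Box\phi_j$, and \eqref{boxH} is the divergence theorem.

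In case (c), replace $\one_{F^\pm}$ by $\psi_\pm=\psi(\pm f_\pm)$, where $\psi$ is a smoothed step function. The left side becomes
\[
\int\phi_j\psi_+\Box\psi_-=\int\phi_j\,\psi'(f_+)\psi'(-f_-)\,g(df_+,df_-)-\int\psi_+\,g(\nabla\phi_j,\nabla\psi_-).
\]
Let $\psi$ tend to the step function. The variables above show that the left side tends to $\Box H_j(0)$. The denominator in \eqref{coth} is the coarea factor of $(f_+,f_-)$, so \eqref{boxH} follows.

The last terms in \eqref{boxH} sum to zero, because $\sum_j\phi_j=1$ near $M$.
\end{proof}

\section{Applications to the causal set action}\label{action}

\subsection{The action as a local algorithm}

Let $n=\lfloor d/2\rfloor+1$ and $q(j)=\prod_{i=1}^n(1+\frac{dj}{2i})$. Put
\[
w_k=\sum_{j=0}^k(-1)^j\binom kjq(j),\qquad
G(z)=\frac{2^{d-2z}\pi^{d/2-1}}{d\,n!}\,c_d^{-2z/d}\,\Gamma\Big(\frac{2z}d\Big)\Gamma(n+1-z),
\]
and $G_0=G(\frac d2)$, $G_1=G(\frac d2+1)$. The action of \cite{BD,DG,glaser} is
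\[
S_a=\frac{a^{d-2}}{G_1}\Big(G_0N-\sum_{k=0}^nw_kN_k\Big).
\]
For $d=4$ we have $G_0=1$, $G_1=\sqrt6/4$ and $(w_k)=(1,-9,16,-8)$, which is \eqref{BD4}.

The weights satisfy $\sum_kw_ke^{-v}v^k/k!=q(v\partial_v)e^{-v}=:K(v)$. Hence \eqref{mecke} gives
\begin{equation}\label{mean}
\E S_a=\frac{G_0a^d\vol M-I(a)}{G_1a^{d+2}},\qquad I(a)=\iint_{x\le y}\one_{F^+}(x)\one_{F^-}(y)K(a^{-d}V)\,dx\,dy .
\end{equation}
The Mellin transform of $s\mapsto K(c_ds^{d/2})$ is
\begin{equation}\label{khat}
\hat K(z)=\frac2d\,c_d^{-2z/d}\,\Gamma\Big(\frac{2z}d\Big)\prod_{i=1}^n\Big(1-\frac zi\Big).
\end{equation}
The relations $\hat K(1)=\dots=\hat K(n)=0$ are the known linear equations for the weights, cf.\ \cite{DG,ASS}.

For a smooth function $\phi(x,y)$, let $I_\phi(a)$ be the integral $I(a)$ with $\phi$ inserted, and let
\[
\zeta_\phi(z)=\iint_{\sigma>0}\phi(x,y)\one_{F^+}(x)\one_{F^-}(y)\,\sigma^{-z}\,dx\,dy .
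\]
In all cases below, this converges for $\re z<1$. By Mellin inversion,
\begin{equation}\label{mellin}
I_\phi(a)=\frac1{2\pi i}\int_{\re z=1/2}\hat K(z)\,\zeta_\phi(z)\,a^{2z}\,dz .
\end{equation}

We say that a function is \emph{tame up to} $z_0$ if it extends meromorphically to $\re z<z_0$, has no poles except simple ones at positive integers, and grows polynomially in vertical strips. The function $\hat K$ decays exponentially in such strips. Moving the contour in \eqref{mellin} to the right, we see that a term which is tame up to $z_0\le(d+3)/2$ contributes $O(a^{2z_0-\eps})$ for every $\eps>0$.

All continuations below are obtained by Taylor expansion under the integral sign. They grow polynomially, because each differentiation produces at most one factor $z$.

\subsection{Asymptotic formulas for the mean action}

\begin{prop}\label{local}
Assume Condition \ref{cond1}.
\begin{itemize}
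\item[(i)] Let $(x_0,y_0)\in M\times M$ be off the diagonal and not a null pair, or a regular null pair. If $\phi$ is supported close to $(x_0,y_0)$, then $\zeta_\phi$ is tame up to every $z_0$.
\item[(ii)] If $\chi$ equals $1$ near the diagonal and is supported close to it, then
\[
I_\chi(a)=G_0a^d\vol M-G_1a^{d+2}\Big(\frac12\int_MR+\int_\J\coth\theta\Big)+O(a^{d+3-\eps}).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Near an unrelated pair $\zeta_\phi=0$, and near a timelike pair $\zeta_\phi$ is entire. Consider a regular null pair. By Condition \ref{cond1} and time symmetry, we may assume that $y_0$ is interior to $F^-$, or that $\partial F^-$ is smooth at $y_0$ and transversal to the geodesic. In the latter case $d_yT$ and $df_-$ are independent. We integrate over $y$ first, using $T$, and $f_-$ if needed, as coordinates. By Lemma \ref{nulllem},
\[
\zeta_\phi(z)=\int_0^\infty s^{-z}\Psi(s,z)\,ds,
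\]
where $\Psi$ is entire in $z$ and smooth with bounded support in $s$. This is tame.

(ii) We insert $\sum_j\phi_j(x)$ and substitute $y=\exp_x\xi$, or $x=\exp_y(-\xi)$ in case (b). Apply Lemma \ref{diaglem} and integrate over the base point. By Proposition \ref{hitprop}, the term $r^3B$ gives
\[
\int_0^\infty\!\int_{|\omega|\le1}r^{d+2-2z}(1-|\omega|^2)^{-z}\,\Psi(r,\omega,z)\,d\omega\,dr
\]
with $\Psi$ smooth and of bounded support. This is tame up to $(d+3)/2$.

The terms $1+Q$ give $\int_{J^+(0)}T^{-z}\Phi_z$ for a test function $\Phi_z$ which is affine in $z$ and satisfies
\[
\Phi_z(0)=\vol M,\qquad\Box\Phi_{d/2+1}(0)=-\int_\J\coth\theta-\frac12\int_MR .
\]
By \eqref{riesz} and \eqref{khat}, the product of this integral with $\hat K(z)$ equals $G(z)\Gamma(\frac d2-z)\mathcal R_z(\Phi_z)$. In the strip $0<\re z<(d+3)/2$, its only poles are $\frac d2$ and $\frac d2+1$. In \eqref{mellin} they contribute $G_0a^d\Phi_{d/2}(0)$ and $G_1a^{d+2}\Box\Phi_{d/2+1}(0)$.
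\end{proof}

\begin{thm}\label{main1}
Under Conditions \ref{cond1} and \ref{cond2},
\[
\E S_a=\frac12\int_MR+\int_\J\coth\theta+O(a^{1-\eps})\qquad\text{for every }\eps>0 .
\]
\end{thm}

\begin{proof}
Split $1-\chi$ on the compact set $M\times M$ into finitely many functions $\phi$ as in Proposition \ref{local}(i). Each contributes $O(a^{d+3-\eps})$ to $I(a)$. Now insert Proposition \ref{local}(ii) in \eqref{mean}.
\end{proof}

\section{The action of a 4D spacetime with a caustic}\label{lens}

\subsection{A gravitational lens}

Let $0\le b\le1$ be a smooth, even, nonzero function supported in $[-1,1]$. On $\M=\R^4$, consider
\begin{equation}\label{metric}
g=-2\,du\,dv-2U\,du^2+dX^2+dY^2,\qquad U=b(u)(1-\cos X).
\end{equation}
Since $U$ is bounded, the light cones lie within those of a Minkowski metric, so $g$ is globally hyperbolic. We have $\Ric=b\cos X\,du^2$ and $R=0$. A curve parametrised by $u$ is causal if and only if
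\begin{equation}\label{causal}
\dot v\ge\tfrac12\dot X^2-U+\tfrac12\dot Y^2 .
\end{equation}

Let $j''=-bj$ with $j(0)=1$ and $j'(0)=0$. Then $j$ is even and positive on $[-1,1]$, and its zeros are $\pm L$ for some $L>1$. Put $x_0=(-L,0,0,0)$ and $y_0=(L,0,0,0)$, and let $\gamma$ be the segment between them. For every path with $X(\pm L)=0$,
\begin{equation}\label{picone}
\int_{-L}^L\big(\tfrac12\dot X^2-U\big)=\frac12\int_{-L}^Lj^2\big((X/j)'\big)^2+\int_{-1}^1b\,\big(\tfrac12X^2-1+\cos X\big).
\end{equation}
This is positive unless $X\equiv0$. Hence $\gamma$ is the only causal curve from $x_0$ to $y_0$. Every pair $x\le y$ of distinct points of $\gamma$, other than $(x_0,y_0)$, is therefore a regular null pair.

We now compute $V$ near $(x_0,y_0)$. For a polynomial $P$, an increasing diffeomorphism $\Xi$ of a small interval around $0$ and $\mu>0$, put
\[
\Omega(P,\Xi,\mu)=\int_\R\Big[\max_\xi\Big(P(\xi)-\frac{(s-\Xi(\xi))^2}{2\mu}\Big)\Big]_+^{3/2}ds .
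\]
For $\mu=0$, put $\Omega(P,\Xi,0)=\int P_+^{3/2}\,\Xi'\,d\xi$.

\begin{lem}\label{rep}
On a neighbourhood $\U$ of $(x_0,y_0)$, there is a submersion
\[
(x,y)\mapsto P(\xi)=p_0+p_1\xi+p_2\xi^2-\xi^4,
\]
with $p_0=p_1=p_2=0$ at $(x_0,y_0)$, such that $x\le y$ if and only if $\max P\ge0$, and
\begin{equation}\label{Vrep}
V(x,y)=\int e_i\;\Omega(P,\Xi_i,\mu_i)\,m(di).
\end{equation}
The index $i$ runs through $[-1,1]$, where $m$ is Lebesgue measure and $\mu_i=0$, and through two copies of $(0,1)$, where $m(d\lambda)=\lambda^{3/2}d\lambda$ and $\mu_\lambda=(1-\lambda)/\lambda$. The functions $e_i(x,y)$ and $\Xi_i(\xi;x,y)$ are smooth, uniformly in $i$, and $e_i$ and $\Xi_i'$ are bounded below by a positive constant.
\end{lem}

\begin{proof}
Let $E_u(X)$ be the minimum of $\int(\frac12\dot X^2-U)$ over paths from $(u_x,X_x)$ to $(u_y,X_y)$ through $(u,X)$. Put
\[
h=v_y-v_x-\frac{(Y_y-Y_x)^2}{2(u_y-u_x)},\qquad\ell=\frac{(u-u_x)(u_y-u)}{u_y-u_x}.
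\]
By \eqref{causal}, $x\le y$ means $h\ge\min E_u$. Integration over $v$ and $Y$ gives
\begin{equation}\label{slices}
V=\frac{4\sqrt2}3\int_{u_x}^{u_y}\sqrt\ell\int_\R(h-E_u(X))_+^{3/2}\,dX\,du .
\end{equation}

Let first $|u|\le1$. By \eqref{picone}, only small $X$ contribute. There $E_u$ is smooth in all variables, since the two parts of $\gamma$ are unique and nondegenerate minimisers. At $(x_0,y_0)$, the test path $Xj/j(u)$ shows that $E_u=O(X^4)$. The minimiser differs from this path by $O(X^2)$, so the last term of \eqref{picone} gives $E_u\ge cX^4$ with $c>0$.

By the versality theorem \cite[\S8]{AGV}, we have $h-E_1(\Xi_1(\xi))=P(\xi)$ for a smooth family of diffeomorphisms $\Xi_1$ and smooth coefficients $p_0,p_1,p_2$. At $(x_0,y_0)$, the derivatives of $h-E_1$ with respect to $v_y$, $X_y$ and $u_y$ are nonzero multiples of $1$, $X$ and $X^2$. Hence $(p_0,p_1,p_2)$ is a submersion.

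Let $k_1$ and $k_2$ be the velocities of the incoming and outgoing minimisers at $(u,X)$. The Hamilton--Jacobi equations give $\partial_XE_u=k_1-k_2$ and $\partial_uE_u=\frac12(k_2^2-k_1^2)$. Thus $E_u$ is constant along the flow of $\dot X=\frac12(k_1+k_2)$. Transporting $\Xi_1$ by this flow, we obtain $h-E_u(\Xi_u(\xi))=P(\xi)$ for all $|u|\le1$, with the same $P$.

Now let $u=u_x+\lambda\Lambda$, where $\Lambda=-1-u_x$ and $0<\lambda<1$. The metric is flat for $u\le-1$. With $X=X_x+\lambda(\sqrt\Lambda\,s-X_x)$, completing the square gives
\[
E_u(X)=\min_{X'}\Big(E_{-1}(X')+\frac{(s-X'/\sqrt\Lambda)^2}{2\mu_\lambda}\Big).
\]
Moreover, $\sqrt\ell\,dX\,du$ is a smooth positive multiple of $\lambda^{3/2}ds\,d\lambda$. So these slices have the stated form with $\Xi_\lambda=\Xi_{-1}/\sqrt\Lambda$. The slices with $u>1$ are treated in the same way.
\end{proof}

\subsection{Interval volumes near the cusp}

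We compare $V$ with $W(P)=\int P_+^{3/2}d\xi$. Apart from a null set, the polynomials with $W>0$ have two or four simple real roots. The set $\{P>0\}$ then consists of one or two intervals, which we call \emph{bumps}. Let the wider bump have centre $D/2$ and half-width $r$. Then
\[
P=(r^2-\eta^2)\big((\eta+D)^2+q\big),\qquad\eta=\xi-D/2 .
\]
With one bump, $q>0$. With two bumps, $q=-t^2r^2$, where $0<t\le1$ and $|D|>(1+t)r$. A direct computation gives
\begin{equation}\label{jac}
dp_0\,dp_1\,dp_2=2r\Delta\,dr\,dD\,dq,\qquad\Delta=\big((D+r)^2+q\big)\big((D-r)^2+q\big).
\end{equation}

Fix a small $\delta_0>0$. We divide $\{W>0\}$ into three parts:
\begin{itemize}
\item[(I)] $D=\eps\omega$, $q=\eps^2(1-\omega^2)$, $r=\eps\delta$, with $|\omega|\le1$ and $\delta\le\delta_0$;
\item[(II)] $D=\pm\eps$, $q=-t^2r^2$, $r=\eps\delta$, with $0\le t\le1$ and $\delta\le\delta_0$;
\item[(III)] the rest, where we put $\eps=r$, and $(D/r,q/r^2)$ is bounded.
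\end{itemize}
In (I) and (II), the polynomial $P$ depends on $\delta$ only through $\delta^2$. The measure \eqref{jac} has density $\eps^8\delta$ times a polynomial in $\delta^2$ and $\omega$ or $t$. The function $W$ is $\eps^7\delta^4$ times a smooth positive function of the same variables. In (III), the density is $\eps^8$ times a function of $(D/r,q/r^2)$, and $W/\eps^7$ is bounded above and below.

Let $\nu\in\R^5$ complete $(p_0,p_1,p_2)$ to a local chart on $\U$. Put $A(\nu)=\int e_i\,\Xi_i'(0)\,m(di)>0$, evaluated at $p_0=p_1=p_2=0$.

\begin{lem}\label{compare}
If $\delta_0$ and $\U$ are small enough, then $V=W\,(A+O(\eps))$ in \textup{(III)}. In \textup{(I)} and \textup{(II)},
\[
V=W\,\big(B+O(\eps\delta^4)\big),
\]
where $B$ is even in $\delta$ and smooth in all variables for $\eps>0$. The difference $B-A$ and each of its derivatives in $\delta$ are $O(\eps)$.
\end{lem}

\begin{proof}
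We study $\Omega$ for one index $i$ and then integrate, using $\int(1+\mu_i)\,m(di)<\infty$. Put $\tilde\mu=\eps^2\mu_i$.

In (III), we rescale $\xi$ and $s$ by $\eps$ and $P$ by $\eps^4$. This replaces $\mu_i$ by $\tilde\mu$, and $P_+$ by a uniformly bounded Lipschitz function with bounded support. The positive part of the bracket in $\Omega$ is then bounded, is supported in $|s|\le C(1+\sqrt{\tilde\mu})$, and exceeds its value for $\tilde\mu=0$ by at most $C\tilde\mu$. Hence $\Omega=W\,(\Xi_i'(0)+O(\eps+\tilde\mu))$.

In (I) and (II), consider first a single bump, with centre $\xi_0$ and half-width $r'\in\{r,tr\}$. Write
\[
P(\xi_0+r'\eta)=\eps^2r'^2p(\eta),\qquad\Xi_i(\xi_0+r'\eta)=\Xi_i(\xi_0)+r'X(\eta).
\]
Here $p=(1-\eta^2)(1+O(\delta))$ and $X=\Xi_i'(\xi_0)\eta+O(r')$ are smooth in all parameters. Thus $\tilde p=p\circ X^{-1}$ is uniformly concave for $|\eta|\le2$, and we can write $X=X(k)$ with $k=-\tilde p'(X)$. In the rescaled variable $s$, the maximum is attained where $s=X(k)+\tilde\mu k$. So the bump, taken alone, contributes $\eps^3r'^4$ times
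\[
\int\big(\tilde p(X(k))-\tfrac12\tilde\mu k^2\big)_+^{3/2}\,(X'(k)+\tilde\mu)\,dk .
\]
With $\vartheta=(1+\tilde\mu)^{-1/2}$, this integral equals $\Psi/\vartheta$, where
\[
\Psi=\int\Big(\tilde p(X(\vartheta k))-\tfrac12(1-\vartheta^2)k^2\Big)_+^{3/2}\big(\vartheta^2X'(\vartheta k)+1-\vartheta^2\big)\,dk .
\]
The first bracket has two simple zeros in a bounded range. Hence $\Psi$ is smooth in $\vartheta\in[0,1]$ and in all other parameters, including at $\eps=0$. The substitution $\eta\to-\eta$ shows that $\Psi$ is even in $\delta$.

For $\vartheta=1$ and $\eps=0$, we have $\Psi=\Xi_i'(0)\int_{-1}^1p^{3/2}$. The function $\Psi/\vartheta$ differs from this by $O(\eps+\tilde\mu)$, and the same holds for its derivatives in $\delta$. For $\eps$ bounded away from $0$, all derivatives of $\Psi/\vartheta$ are $O(1/\vartheta)$. We define $WB$ as the sum of the contributions of the bumps, integrated against $e_i\,m(di)$. Then $B$ has the stated properties.

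It remains to estimate the overlap of the two contributions in (II). By inclusion--exclusion, $\Omega$ is their sum minus the integral of the smaller integrand. Each integrand is supported within $C\sqrt{\mu_i}\,\eps r$ of the image of its bump, and the two images are at least $c\eps$ apart. So they overlap only if $\mu_i\ge c/r^2$, that is, only for $\lambda\le Cr^2$. In this case the overlap is at most $CW/\vartheta\le CW\eps\lambda^{-1/2}$. Integration against $\lambda^{3/2}d\lambda$ gives $O(W\eps r^4)$.
\end{proof}

The leading coefficient will be the Hadamard finite part
\begin{equation}\label{Idef}
\I=\fp\iint\Delta\,W^{-9/7}\,dD\,dq\qquad(r=1),
\end{equation}
taken with respect to the cut-off $\delta\to0$ in (I) and (II).

\begin{prop}\label{positive}
The constant $\I$ is positive.
\end{prop}

The proof is given in the appendix.

\subsection{Application to the action}

\begin{thm}\label{main2}
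The spacetime \eqref{metric} contains a region $M$, with smooth, spacelike and transversal boundaries $\partial F^\pm$, such that $\E S_a=-Ca^{-6/7}+O(a^{-1/3})$ with $C>0$.
\end{thm}

\begin{proof}
We first construct $M$. Choose $x_1\in I^-(x_0)$ and $y_1\in I^+(y_0)$. As $(x_1,y_1)\to(x_0,y_0)$, the interval $[x_1,y_1]$ shrinks to $\gamma$. Null pairs near the diagonal are regular. By Lemma \ref{nulllem} and compactness, we may therefore assume that all null pairs in $[x_1,y_1]$ are regular or belong to $\U$.

The open sets $I^+(x_1)$ and $I^-(y_1)$ are globally hyperbolic. By \cite{BS}, they carry smooth functions $f_+$ and $f_-$, respectively, which increase to the future, have timelike gradients, and whose level sets are Cauchy hypersurfaces. We take them onto $\R$. Then $f_+\to-\infty$ at $\partial I^+(x_1)$ and $f_-\to\infty$ at $\partial I^-(y_1)$. Hence
\[
F^+=\{f_+\ge c_+\},\qquad F^-=\{f_-\le c_-\}
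\]
are closed in $\M$, and $M=F^+\cap F^-\subseteq[x_1,y_1]$ is a region. We take $c_+<f_+(x_0)$ and $c_->f_-(y_0)$, so that $x_0$ and $y_0$ are interior points of $M$.

The null pairs in $\U$ are those with $\max P=0$. They form three submanifolds:
\begin{itemize}
\item $Z_1$, where $P$ has one real double root;
\item $Z_2$, where $P$ has two real double roots;
\item $Z_3$, where $P=-\xi^4$.
\end{itemize}
By Sard's theorem, we can arrange that $c_+$, $c_-$ and $(c_+,c_-)$ are regular values of $f_+(x)$, $f_-(y)$ and $(f_+(x),f_-(y))$ on each $Z_l$, and that $\partial F^+$ and $\partial F^-$ are transversal. Then Condition \ref{cond1} holds. By Proposition \ref{local}, it remains to study $\zeta_\phi$ for $\phi\ge0$ supported near a point of some $Z_l$. Recall that $\sigma^{-z}=(V/c_4)^{-z/2}$.

Near a point of $Z_1$ or $Z_2$, we are in (I) or (II) with $\eps$ bounded away from $0$. At $\delta=0$, the variables $(\eps,\omega,\nu)$ are coordinates on $Z_1$, and $(\eps,\nu)$ are coordinates on $Z_2$. We replace some of them by $f_+(x)$ if $x\in\partial F^+$ and by $f_-(y)$ if $y\in\partial F^-$. Integrating over all variables except $\delta$ and using Lemma \ref{compare}, we obtain
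\begin{equation}\label{deltaint}
\int_0^{\delta_0}\delta^{1-2z}\big(g_0(z)+g_1(z)\delta^2+O(\delta^4)\big)\,d\delta
\end{equation}
with $g_0$, $g_1$ and the remainder entire in $z$. This is tame up to $3$.

Near a point of $Z_3$, we include $f_+(x)$ and $f_-(y)$ among the coordinates $\nu$ in the same way. Then $\one_{F^+}(x)\one_{F^-}(y)$ depends only on $\nu$. Integrating over all variables except $\eps$ gives
\[
\zeta_\phi(z)=\int_0^{\eps_0}\eps^{8-7z/2}\big(\mathcal Z(z)+\mathcal Z_\eps(z)\big)\,d\eps .
\]
Here $\mathcal Z$ is obtained by replacing $V$ by $AW$ and evaluating $\phi$ and the Jacobian of the chart on $Z_3$. Part (III) contributes entire functions to $\mathcal Z$ and $\mathcal Z_\eps$, and parts (I) and (II) contribute integrals of the form \eqref{deltaint}. By Lemma \ref{compare}, $(z-1)(z-2)\mathcal Z_\eps(z)$ is holomorphic for $\re z<3$ and is $O(\eps)$, with polynomial growth in $z$. So $\mathcal Z$ is tame up to $3$, and
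\[
\zeta_\phi(z)=\frac{2\,\mathcal Z(18/7)}{7\,(18/7-z)}+\big(\text{a function tame up to }20/7\big).
\]

At $z=18/7$, the measure $W^{-z/2}dp_0\,dp_1\,dp_2$ is invariant under the scaling $\xi\to\lambda\xi$, $P\to\lambda^4P$. We may therefore compute $\mathcal Z(18/7)$ with the normalisation $r=1$ in all three parts. The continuation of \eqref{deltaint} to this point is its finite part. Hence
\[
\mathcal Z(18/7)=2c_4^{9/7}\,\I\int_{Z_3\cap(M\times M)}\phi\,A^{-9/7},
\]
where the integral is taken against a smooth positive density. By Proposition \ref{positive}, these numbers are nonnegative. Their sum over a partition of unity is positive, since $(x_0,y_0)\in Z_3$ is interior to $M\times M$.

Finally, $\hat K(18/7)$ has the sign of $(1-\frac{18}7)(1-\frac97)(1-\frac67)>0$. By \eqref{mellin} and Proposition \ref{local},
\[
I(a)=G_0a^4\vol M+C'a^{36/7}+O(a^{17/3})\qquad\text{with }C'>0,
\]
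because $17/3<40/7$. The theorem follows from \eqref{mean}.
\end{proof}

\begin{rem}
The region $M$ can be taken inside $\{|X|<\pi/2\}$, where the null energy condition holds. The proof shows that a caustic imposes the additional linear equation $\hat K(18/7)=0$ on the weights. This can be met by including $N_4$ in the action. We have not shown that the modified action converges for all regions, and we do not decide \eqref{conj} for regions with null cut points when $d\ne4$.
\end{rem}

\section*{Appendix}

We prove Proposition \ref{positive}. Let $r=1$. By symmetry we may take $D\ge0$. Let $\eta$ be a random variable with density $\frac8{3\pi}(1-\eta^2)^{3/2}$ on $[-1,1]$, so that
\[
\E\eta^2=\tfrac16,\qquad\E\eta^4=\tfrac1{16},\qquad\E(1-\eta^2)^{-1}=\tfrac43 .
\]
We replace $W$ by $w=\frac8{3\pi}W$ in \eqref{Idef}, and denote the parts with one and two bumps by $\I_1$ and $\I_2$. We show that $\I_1>2.93$ and $\I_2>-2.9$.

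The finite part is the constant term in the expansion as the upper limit of $\rho$ or $D$ below tends to infinity. Each pointwise estimate of an integrand that we use has relative error $O(\rho^{-4})$ or $O(D^{-4})$. It thus changes the integrand by an integrable function of one sign, and so it carries over to the finite parts.

\medskip\noindent\emph{One bump.} With $D=\rho\omega$ and $q=\rho^2(1-\omega^2)$,
\[
\I_1=\fp\int_0^\infty\!\!\int_0^12\rho^2\big((\rho^2+1)^2-4\rho^2\omega^2\big)\,w^{-9/7}\,d\omega\,d\rho,\qquad w=\E(\rho^2+2\rho\omega\eta+\eta^2)^{3/2}.
\]
The function $w$ is even and convex in $\omega$, so both factors that depend on $\omega$ decrease on $[0,1]$. By the inequalities of Chebyshev and Jensen, the inner integral is at least $2\rho^2(\rho^4+\frac23\rho^2+1)\,\bar w^{-9/7}$, where $\bar w=\int_0^1w\,d\omega$.

We claim that $\bar w^2\le(\rho^2+\frac29)^3$. First,
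\[
\bar w=\E\,\frac{|\rho+\eta|^5-|\rho-\eta|^5}{10\rho\eta}\le\E\Big(\rho^3+2\rho\eta^2+\frac{\eta^4}{5\rho}\Big)=\rho^3+\frac\rho3+\frac1{80\rho}.
\]
Second, $\bar w^2\le(\rho^2+\frac16)(\rho^4+\frac59\rho^2+\frac1{16})$ by the Cauchy--Schwarz inequality. Consequently $(\rho^2+\frac29)^3-\bar w^2$ is bounded below by each of
\[
\frac{13\rho^2}{1080}+\frac{77}{29160}-\frac1{6400\rho^2}\qquad\text{and}\qquad\frac{13}{23328}-\frac{\rho^2}{144}-\frac{\rho^4}{18}.
\]
The first is positive for $\rho^2\ge\frac1{20}$ and the second for $\rho^2\le\frac1{20}$. This proves the claim.

Let $\mathrm B$ denote the beta function. Then
\[
\fp\int_0^\infty2\rho^{2s-1}(\rho^2+\mu)^{-27/14}d\rho=\mu^{s-27/14}\,\mathrm B(s,\tfrac{27}{14}-s).
\]
We use this with $s=\frac32,\frac52,\frac72$ and $\mu=\frac29$. Since $\mathrm B(\frac32,\frac37)>1.884$ and $(9/2)^{3/7}>1.905$,
\[
\I_1\ge\mu^{-3/7}\,\mathrm B(\tfrac32,\tfrac37)\Big(1-\frac74\mu+\frac{735}{176}\mu^2\Big)>1.905\cdot1.884\cdot\frac{971}{1188}>2.93 .
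\]

\medskip\noindent\emph{Two bumps.} With $q=-t^2$,
\[
\I_2=\fp\int_0^1\!\int_{1+t}^\infty2t\,\big(D^2-(1+t)^2\big)\big(D^2-(1-t)^2\big)\,w^{-9/7}\,dD\,dt,
\]
where
\[
w=\E\big((D+\eta)^2-t^2\big)^{3/2}+t^4\,\E\big((D+t\eta)^2-1\big)^{3/2}.
\]
We have $(1-s)^{3/2}\le1-\frac32s+\frac12s^2$ on $[0,1]$, and $\E(D+s\eta)^{-1}\le\frac4{3D}$ for $0\le s\le1\le D$. Hence
\[
w\le(1+t^4)D^3\Big(1+\frac{b_1}{D^2}+\frac{b_2}{D^4}\Big),\qquad b_1=\frac{1-3t^2-3t^4+t^6}{2(1+t^4)},\quad b_2=\frac43t^4 .
\]
Apply $(1+s)^{-9/7}\ge1-\frac97s$ and integrate the powers of $D$. With $k=\frac{1-t}{1+t}$, this gives
\[
-\I_2\le\int_0^1\frac{2t}{1+t^4}\Big(\frac{1+t}{(1+t^4)^2}\Big)^{1/7}\Theta(t)\,dt,
\]
where
\[
\Theta=(1+t)\Big(\frac{49}{24}+\frac{49}{60}k^2\Big)+\frac{b_1}{1+t}\Big(\frac{21}{20}-\frac{63}{340}k^2\Big)+\frac{b_2}{(1+t)^3}\Big(\frac{63}{340}-\frac{21}{272}k^2\Big).
\]
Now $b_1\le\frac12(1-3t^2)$ and $b_2\le\frac16(1+t)^3$, and $k^2\le\frac1{10}$ whenever $3t^2\ge1$. Therefore
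\[
\Theta\le\frac{406+294t+154t^2}{120(1+t)}+\frac{63}{340}\Big(\frac1{10}+\frac16\Big).
\]
The right side is convex in $t$. Its values at $0$, $\frac34$ and $1$ show that $\Theta\le3.45$ on $[0,\frac34]$ and $\Theta\le3.61$ on $[\frac34,1]$. Moreover, $1+t\le1.4\,(1+2t^4)\le1.05^7(1+t^4)^2$. We conclude that
\[
-\I_2\le1.05\Big(3.45\arctan\frac9{16}+3.61\Big(\frac\pi4-\arctan\frac9{16}\Big)\Big)<2.9 .
\]
Thus $\I_1+\I_2>0$, which proves Proposition \ref{positive}.\qed

\end{document}
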